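\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\bR{{\mathbb{R}}}
\def\bE{{\mathbb{E}}}
\def\bP{{\mathbb{P}}}
\def\cF{{\mathscr{F}}}
\def\cH{{\mathscr{H}}}
\def\cM{{\mathscr{M}}}
\def\cP{{\mathscr{P}}}
\def\cS{{\mathscr{S}}}
\def\cT{{\mathscr{T}}}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stop}{Stop}
\newcommand{\ps}[1]{\left( #1 \right)}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.58\wd0}}
\def\avint{\Xint-}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
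\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Azzam's theorem]{A short proof of Azzam's theorem on bi-Lipschitz parts of quasisymmetric mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\bR^{d}\to\bR^{D}$ be quasisymmetric, $d\geq 2$, and let $\omega_{f}(x,r)$ be the relative $L^{2}$ error in approximating $f$ on $B(x,r)$ by a nonconstant affine map. Azzam proved that three conditions are quantitatively equivalent: $\omega_{f}(x,r)^{2}\frac{dx\,dr}{r}$ is a Carleson measure; after rescaling, $f$ is bi-Lipschitz on most of every ball; and $f(\bR^{d})$ has big pieces of bi-Lipschitz images. We give a short, self-contained proof. A Taylor expansion of the logarithm along a martingale replaces the corona construction, and a length--area estimate on dyadic cubes replaces Semmes' extension theorems and the theory of $A_{\infty}$-weights. The constants do not depend on $D$.
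\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Given an increasing homeomorphism $\eta$ of $(0,\infty)$, an injective map $f:\bR^{d}\to\bR^{D}$ is called {\it $\eta$-quasisymmetric} when
\begin{equation}
|f(x)-f(y)|\leq \eta\ps{\frac{|x-y|}{|x-z|}}|f(x)-f(z)|
\label{e:qs}
\end{equation}
for any three distinct points $x,y,z$. The image of such a map may be a snowflake with no rectifiable part. For restrictions of quasiconformal maps, Dini and Carleson conditions on the distortion are known to exclude this \cite{BGRT,ABT}. Azzam \cite{Azzam} found a condition that is necessary as well as sufficient for the image to have large rectifiable parts at all scales, and the purpose of this paper is to give a simple proof of his theorem.

The condition is phrased in terms of
\[
\omega_{f}(x,r)=\inf_{A}\frac{1}{|A'|r}\ps{\avint_{B(x,r)}|f-A|^{2}}^{\frac12},
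\]
where $A:\bR^{d}\to\bR^{D}$ runs over the nonconstant affine maps and $|A'|$ is the operator norm of the linear part of $A$. A measure $\mu$ on $\bR^{d}\times(0,\infty)$ is {\it $C$-Carleson} if $\mu(B(x,r)\times(0,r))\leq C|B(x,r)|$ for all $x$ and $r$.

\begin{definition}
A set $\Sigma\subseteq\bR^{D}$ has {\it big pieces of bi-Lipschitz images}, written BPBI$(\kappa,L)$, if every ball $B(\xi,s)$ centered on $\Sigma$ contains a set $\Gamma\subseteq\Sigma$ that has $\cH^{d}(\Gamma)\geq\kappa s^{d}$ and admits an $L$-bi-Lipschitz map into $\bR^{d}$.
\end{definition}

No upper bound on the Hausdorff measure of $\Sigma$ is assumed. For a ball $B=B(x,r)$ in $\bR^{d}$, put
\[
\rho(B)=\rho(x,r)=\frac{\diam f(B)}{\diam B}.
\]

\begin{theorem}[\cite{Azzam}]
\label{t:main}
For an $\eta$-quasisymmetric map $f:\bR^{d}\to\bR^{D}$, consider these statements.
\begin{enumerate}
\item For some $C$, the measure $\omega_{f}(x,r)^{2}\frac{dx\,dr}{r}$ is $C$-Carleson.
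\item For each $\tau>0$ there is $L$ such that every ball $B\subseteq\bR^{d}$ has a subset $E$, with $|B\setminus E|<\tau|B|$, on which $\rho(B)^{-1}f$ is $L$-bi-Lipschitz.
\item For some $c,L>0$, every ball $B\subseteq\bR^{d}$ has a subset $E$, with $|E|\geq c|B|$, on which $\rho(B)^{-1}f$ is $L$-bi-Lipschitz.
\item For some $\kappa,L>0$, the image $f(\bR^{d})$ has BPBI$(\kappa,L)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ for all $d\geq1$, and $(4)\Rightarrow(1)$ for $d\geq2$. In each implication, the constants in the conclusion depend only on $d$, $\eta$, the constants in the hypothesis and, in the case of $(2)$, on $\tau$.
\end{theorem}

In \cite{Azzam} the constants are allowed to depend on $D$. Since $d\leq D$, the statement above contains that one.

The original proof, which is the only one we know of, has two long parts. For $(1)\Rightarrow(2)$, it builds a corona decomposition, constructs a Whitney-type approximation of $f$ for each stopping-time region, and controls the derivatives of these approximations by the converse inequality in Dorronsoro's theorem \cite{Dorronsoro}. For $(4)\Rightarrow(1)$, it first makes quantitative a theorem of Semmes \cite{Semmes96}, according to which a quasisymmetric map from a subset of $\bR^{d}$ of positive measure into $\bR^{d}$, $d\geq 2$, has image of positive measure. This step quotes Semmes' extension theorems for maps and for metric doubling measures, along with the theory of strong $A_{\infty}$-weights. The Carleson estimate is then obtained with the help of MacManus' bi-Lipschitz extension theorem \cite{MacManus}.

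We use none of these tools. In both directions we show instead that, at many points $x$, the number $\rho(x,r)$ stays between two positive constants as $r\to0$.

Under (1), the mollified derivatives of $f$ along a random sequence of shrinking balls form a martingale. A Taylor expansion then shows that $\log\rho$ is, up to a bounded error, a martingale with steps $O(\omega_{f})$ plus a drift with steps $O(\omega_{f}^{2})$. The model for this is the description of $A_{\infty}$-weights by Carleson conditions, due to Fefferman, Kenig and Pipher \cite{FKP} and Buckley \cite{Buckley}; see also \cite{GN}. Unlike the averages of a weight, our martingale is matrix valued and may vanish. We handle this by including the affine approximation error inside the logarithm.

Under (4), we combine two estimates for the inverse of $f$ on a bi-Lipschitz piece. Counting volume shows that it seldom expands much, and following line segments shows that it cannot contract everywhere. This pairing comes from Gehring \cite{Gehring}. It underlies the theory of strong $A_{\infty}$-weights \cite{DS90,Semmes93}, and discrete length--area arguments are familiar in metric spaces, for example from \cite{Tyson}. Here we observe that both estimates survive on the tree of dyadic cubes attached to an arbitrary set, provided the first is stated in weak type. The holes in the set therefore never have to be filled.

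The remaining step, from bi-Lipschitz parts to the Carleson estimate, follows Azzam's plan: compare $f$ with an extension of a good part, apply the easy half of Dorronsoro's theorem, and iterate. A Lipschitz extension turns out to be enough. Both of our iterations are of the usual John--Nirenberg kind, as in \cite[Section IV.1]{DS93}.

\subsection{Outline of proof}

After the preliminaries in Section \ref{s:prelims}, the implications are proved as follows.
\begin{description}
\item[$(1)\Rightarrow(2)$] This follows from Theorem \ref{t:1>2} in Section \ref{s:1>2}.
\item[$(2)\Rightarrow(3)$] Take $\tau=\frac12$.
\item[$(3)\Rightarrow(4)$] This is Theorem \ref{t:3>4} in Section \ref{s:3>4}.
\item[$(4)\Rightarrow(1)$] This is Theorem \ref{t:4>1} in Section \ref{s:4>1}. It rests on the length--area argument of Section \ref{s:piece}.
\end{description}
The appendix contains the short Fourier proof of the half of Dorronsoro's theorem that we need.

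\section{Preliminaries}
\label{s:prelims}

\subsection{Notation}

Throughout, $f:\bR^{d}\to\bR^{D}$ is $\eta$-quasisymmetric. The constants implicit in $\lec$, $\sim$ and $O(\cdot)$ depend only on $d$, $\eta$ and any subscripts, unless we say otherwise. Composing $f$ on either side with translations and dilations changes neither $\eta$ nor the constants in Theorem \ref{t:main}, and we use this to normalize.

Balls are closed, $r_{B}$ is the radius of $B$, and $\lambda B$ is the concentric dilate of a ball or cube. Dyadic cubes are half-open. The side length of $Q$ is $\ell(Q)$ and its parent is $Q^{1}$. We write $|E|$ for Lebesgue outer measure, so the sets in Theorem \ref{t:main} need not be measurable. On $D\times d$ matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product; thus $|M|\leq\|M\|\leq\sqrt{d}\,|M|$.

Besides Plancherel's theorem, we use three textbook results.
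\begin{itemize}
\item {\it Doob's inequality:} square integrable real martingale differences $Y_{k}$ satisfy $\bE\sup_{n}|\sum_{k<n}Y_{k}|^{2}\leq4\sum_{k}\bE Y_{k}^{2}$.
\item {\it The covering lemma:} a family of balls in $\bR^{d}$ with bounded radii has a countable disjoint subfamily $\{B_{i}\}$ such that $\bigcup 5B_{i}$ contains every ball of the family.
\item {\it Kirszbraun's theorem:} a Lipschitz map from a subset of $\bR^{d}$ to $\bR^{D}$ extends to $\bR^{d}$ with the same Lipschitz constant.
\end{itemize}

\subsection{Basic facts about $\rho$}

Exchanging two points equidistant from $x$ shows that $\eta(1)\geq1$, so \eqref{e:qs} also holds for $y=z$. Letting $y\to x$ or $z\to\infty$ in \eqref{e:qs} shows that $f$ is continuous and unbounded. Hence $\rho$ is continuous, and for each $x$ the function $r\mapsto\diam f(B(x,r))$ takes every positive value. The next lemma is standard; compare \cite[Proposition 10.8]{Heinonen}.

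\begin{lemma}
\label{l:diam}
Let $S\subseteq S'\subseteq\bR^{d}$ be bounded sets of positive diameter. If one of the ratios
\[
\frac{\diam S'}{\diam S},\qquad\frac{\diam f(S')}{\diam f(S)}
\]
is at most $t$, then the other is $\lec_{t}1$.
\end{lemma}

\begin{proof}
Let $(S_{1},S_{2})$ be $(S',S)$ or $(S,S')$. Fix $x\in S$ and $z\in S_{2}$ with $|x-z|\geq\frac13\diam S_{2}$. Letting $y$ run over $S_{1}$ in \eqref{e:qs} gives
\[
\frac{\diam f(S_{1})}{\diam f(S_{2})}\leq2\eta\ps{\frac{3\diam S_{1}}{\diam S_{2}}}.
\]
The two choices give the two claims, the second because $\eta(s)\to0$ as $s\to0$.
\end{proof}

Applying the lemma to $\{x,y\}\subseteq B(x,|x-y|)$, and to two balls inside their union, we get
\begin{align}
|f(x)-f(y)|&\sim\rho(x,|x-y|)\,|x-y| &&\text{if }x\neq y,\label{e:twopoint}\\
\rho(x,r)&\sim_{t}\rho(y,s) &&\text{if }|x-y|\leq tr\text{ and }r/t\leq s\leq tr.\label{e:slow}
\end{align}
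All our bi-Lipschitz parts will be compact sets of the form
\[
G_{K}(B)=\{x\in B:\ K^{-1}\rho(B)\leq\rho(x,r)\leq K\rho(B)\text{ for all }0<r\leq r_{B}\}.
\]
By \eqref{e:twopoint} and \eqref{e:slow},
\begin{equation}
|f(x)-f(y)|\sim_{K,t}\rho(B)|x-y|\qquad\text{if }x\in G_{K}(B)\text{ and }|x-y|\leq tr_{B}.
\label{e:bilip}
\end{equation}
In particular, $\rho(B)^{-1}f$ is bi-Lipschitz on $G_{K}(B)$. Notice that \eqref{e:bilip} requires only one of the two points to lie in $G_{K}(B)$.

\subsection{Comparing $\omega_{f}$ with $\Omega_{f}$}

For a continuous map $u:\bR^{d}\to\bR^{D}$ and $B=B(x,r)$, let
\[
\Omega_{u}(B)=\Omega_{u}(x,r)=\min_{A}\frac1r\ps{\avint_{B}|u-A|^{2}}^{\frac12},
\]
the minimum being over all affine maps. Let $A_{B}$ be the minimizer for $u=f$, and write $\omega_{f}(B)=\omega_{f}(x,r)$.

\begin{lemma}
\label{l:angle}
For every ball $B$,
\[
\rho(B)^{2}\sim|A_{B}'|^{2}+\Omega_{f}(B)^{2}\qquad\text{and}\qquad\omega_{f}(B)\sim\frac{\Omega_{f}(B)}{\rho(B)}\lec1.
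\]
\end{lemma}

\begin{proof}
Let $r=r_{B}$ and let $H$ be the Hilbert space $L^{2}(B;\bR^{D})$ modulo constants, with norm
\[
\|u\|_{H}^{2}=\min_{b\in\bR^{D}}\frac{1}{r^{2}}\avint_{B}|u-b|^{2}=\frac{1}{2r^{2}}\avint_{B}\avint_{B}|u(y)-u(z)|^{2}\,dy\,dz.
\]
At least half of the pairs $(y,z)\in B\times B$ have $|y-z|\geq r/2$, and for these $|f(y)-f(z)|\sim\diam f(B)$ by Lemma \ref{l:diam}. Thus $\|f\|_{H}\sim\rho(B)$. The affine maps form a subspace $V$ of $H$ on which $\|A\|_{H}\sim|A'|$. The projection of $f$ onto $V$ is $A_{B}$, and $\dist_{H}(f,V)=\Omega_{f}(B)$. The first claim is now Pythagoras' theorem.

For the second, let $A$ range over $V\setminus\{0\}$. This set is invariant under multiplication by nonzero scalars, so
\[
\omega_{f}(B)\sim\inf_{A}\frac{\|f-A\|_{H}}{\|A\|_{H}}
=\inf_{A}\frac{\dist_{H}(A,\bR f)}{\|A\|_{H}}
=\inf_{A}\frac{\dist_{H}(f,\bR A)}{\|f\|_{H}}
=\frac{\Omega_{f}(B)}{\|f\|_{H}}.
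\]
The middle equality holds because both quotients are the sine of the angle between $f$ and $A$.
\end{proof}

\section{The Carleson condition gives large bi-Lipschitz parts}
\label{s:1>2}

In view of \eqref{e:bilip}, the implication $(1)\Rightarrow(2)$ follows by taking $K$ large in the next theorem.

\begin{theorem}
\label{t:1>2}
Let $d\geq1$ and suppose that $\omega_{f}(x,r)^{2}\frac{dx\,dr}{r}$ is $C$-Carleson. Then for every ball $B$ and every $K>1$,
\[
|B\setminus G_{K}(B)|\lec\frac{1+C}{\log K}\,|B|.
\]
\end{theorem}

We may assume that $B=B(0,1)$, and we do so for the whole section.

\subsection{A martingale of derivatives}

Let $X_{0},U_{1},U_{2},\dots$ be independent random points, with $X_{0}$ uniform in $2B$ and each $U_{j}$ uniform in $B$. Let $\cF_{k}$ be the $\sigma$-algebra generated by $X_{0},U_{1},\dots,U_{k}$, and set
\[
X_{k}=X_{0}+\sum_{j=1}^{k}2^{-j}U_{j},\qquad B_{k}=B(X_{k},2^{-k}),\qquad W=\sum_{j=1}^{\infty}2^{-j}U_{j}.
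\]
Then $3B\supseteq B_{0}\supseteq B_{1}\supseteq\cdots$, and these balls shrink to the point $X=X_{0}+W$. Conditioning on the $U_{j}$ shows that each $X_{k}$ has density at most $|2B|^{-1}$ and, since $|W|\leq1$, that $X$ has density exactly $|2B|^{-1}$ on $B$.

Write $\rho_{k}$, $\Omega_{k}$, $\omega_{k}$ for $\rho(B_{k})$, $\Omega_{f}(B_{k})$, $\omega_{f}(B_{k})$. Since the balls are nested, $\rho_{k+1}\sim\rho_{k}$ and $\Omega_{k+1}\lec\Omega_{k}$. From the definition, $\omega_{f}(x,2^{-k})\lec\omega_{f}(x,r)$ for $2^{-k}\leq r\leq2^{1-k}$, and therefore
\begin{equation}
\bE\sum_{k\geq0}\omega_{k}^{2}\lec\sum_{k\geq0}\int_{3B}\omega_{f}(x,2^{-k})^{2}\,dx\lec\int_{3B}\int_{0}^{2}\omega_{f}(x,r)^{2}\,\frac{dr}{r}\,dx\lec C.
\label{e:sum}
\end{equation}

\begin{lemma}
\label{l:martingale}
There is a martingale $(M_{k})_{k\geq0}$ of $D\times d$ matrices, relative to $(\cF_{k})$, such that
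\[
\|M_{k+1}-M_{k}\|\lec\Omega_{k}\qquad\text{and}\qquad\|M_{k}\|^{2}+\Omega_{k}^{2}\sim\rho_{k}^{2}.
\]
\end{lemma}

\begin{proof}
The convolution of the indicator functions of two balls is Lipschitz. Hence $\frac12U_{1}+\frac14U_{2}$ has a Lipschitz density, and so does $W$. Call the latter density $\phi$; it is supported in $B$ and depends only on $d$. The map $f_{k}(x)=\bE f(x+2^{-k}W)$ is $C^{1}$, with
\[
\nabla f_{k}(x)=-2^{k}\int f(x+2^{-k}w)\otimes\nabla\phi(w)\,dw.
\]
Set $M_{k}=\nabla f_{k}(X_{k})$. Splitting off the first term of $W$ gives $f_{k}(x)=\bE f_{k+1}(x+2^{-k-1}U_{1})$. Differentiating this identity and evaluating at $X_{k}$, we get $M_{k}=\bE(M_{k+1}\,|\,\cF_{k})$.

If $f$ is replaced by an affine map $A$, the formula for $\nabla f_{k}$ returns $A'$. Thus
\[
\|M_{j}-A'\|\lec2^{j}\avint_{B_{j}}|f-A|
\]
for all $j$ and all affine $A$. Taking $A=A_{B_{k}}$ and $j=k,k+1$ shows that $M_{k}$ and $M_{k+1}$ are both within $O(\Omega_{k})$ of $A_{B_{k}}'$. This gives the first estimate and, with Lemma \ref{l:angle}, the second.
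\end{proof}

\subsection{The proof of Theorem \ref{t:1>2}}

\begin{proof}
Put
\[
S_{k}=\|M_{k}\|^{2}+\Omega_{k}^{2}\sim\rho_{k}^{2},\qquad Y_{k}=\frac{2\langle M_{k},M_{k+1}-M_{k}\rangle}{S_{k}}.
\]
Then $\bE(Y_{k}\,|\,\cF_{k})=0$. By Lemmas \ref{l:angle} and \ref{l:martingale}, $|Y_{k}|\lec\omega_{k}\lec1$ and
\[
\frac{S_{k+1}}{S_{k}}=1+Y_{k}+\frac{\|M_{k+1}-M_{k}\|^{2}+\Omega_{k+1}^{2}-\Omega_{k}^{2}}{S_{k}}=1+Y_{k}+O(\omega_{k}^{2}).
\]
This ratio is $\sim1$, and $\log t=t-1+O((t-1)^{2})$ for $t\sim1$. Hence
\[
\log S_{k+1}-\log S_{k}=Y_{k}+O(\omega_{k}^{2}).
\]
Let $Z=\sup_{n}|\log(S_{n}/S_{0})|$. Summing over $k$, and using Doob's inequality and \eqref{e:sum},
\[
\bE Z\lec\Big(\bE\sum_{k}\omega_{k}^{2}\Big)^{\frac12}+\bE\sum_{k}\omega_{k}^{2}\lec1+C.
\]
By \eqref{e:slow}, $\rho(B)^{2}\sim S_{0}$, and $\rho(X,r)^{2}\sim S_{k}$ when $2^{-k-1}<r\leq2^{-k}$. So $|\log(\rho(X,r)/\rho(B))|\leq C_{1}+Z$ for all $r\leq1$, where $C_{1}=C_{1}(d,\eta)$. Chebyshev's inequality now gives
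\[
\frac{|B\setminus G_{K}(B)|}{|2B|}=\bP\big(X\in B\setminus G_{K}(B)\big)\leq\bP(C_{1}+Z>\log K)\lec\frac{1+C}{\log K}.\qedhere
\]
\end{proof}

\section{Pulling back a bi-Lipschitz piece of the image}
\label{s:piece}

The following proposition takes the place of the quantitative Semmes theorem in \cite{Azzam}. In this section, implicit constants may also depend on $\kappa$ and $L$.

\begin{proposition}
\label{p:piece}
Let $d\geq2$ and let $B\subseteq\bR^{d}$ be a ball. Suppose that $\Gamma\subseteq f(B)$ satisfies $\cH^{d}(\Gamma)\geq\kappa(\diam f(B))^{d}$ and that $g:\Gamma\to\bR^{d}$ is $L$-bi-Lipschitz. Then $|G_{K}(B)|\gec|B|$ for some $K\lec1$.
\end{proposition}

\subsection{A tree of cubes}

Normalize so that $r_{B}=1$ and $\diam f(B)=1$. Then $|g(\Gamma)|\gec1$ and $\diam g(\Gamma)\leq L$, so there is a dyadic cube $Q_{0}$ of side $1$ for which $F=g(\Gamma)\cap Q_{0}$ has $|F|\gec1$. Define
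\[
h=f^{-1}\circ g^{-1}:F\to B,
\]
so that $f\circ h$ is $L$-bi-Lipschitz.

Let $\cT$ be the family of dyadic cubes $Q\subseteq Q_{0}$ whose parent meets $F$. For each $Q\in\cT$, choose a point $y_{Q}\in F\cap Q^{1}$, put $x_{Q}=h(y_{Q})$, and choose a ball $B_{Q}=B(x_{Q},r_{Q})$ with $\diam f(B_{Q})=\ell(Q)$. The number
\[
a(Q)=\frac{r_{Q}}{\ell(Q)}=\frac{1}{2\rho(B_{Q})}
\]
records how much $h$ stretches near $Q$. Because $f$ is defined on all of $\bR^{d}$, it makes sense however sparse $F$ is there.

For $Q,R\in\cT$ we have
\begin{equation}
\diam f(B_{Q}\cup B_{R})\sim\ell(Q)+\ell(R)+|y_{Q}-y_{R}|\sim\diam(Q\cup R).
\label{e:dictionary}
\end{equation}
So by Lemma \ref{l:diam},
\begin{equation}
\diam(B_{Q}\cup B_{R})\lec r_{Q}\qquad\text{if }\diam(Q\cup R)\leq2\diam Q.
\label{e:near}
\end{equation}
Using this for a cube and its parent, in both orders, we find that
\begin{equation}
a(Q)\sim a(Q^{1})\qquad\text{for }Q\in\cT\setminus\{Q_{0}\}.
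\label{e:parent}
\end{equation}
Also $a(Q_{0})\sim1$ by Lemma \ref{l:diam}, since $B_{Q_{0}}$ and $B$ intersect and both have images of diameter $1$.

\subsection{Area and length}

\begin{lemma}
\label{l:area}
Let $Q\in\cT$ and $\Lambda>1$. The union of the cubes $R\in\cT$ with $R\subseteq Q$ and $a(R)>\Lambda a(Q)$ has measure $\lec\Lambda^{-d}|Q|$.
\end{lemma}

\begin{proof}
Each such $R$ lies in the ball $B(y_{R},2\sqrt{d}L\ell(R))$. Apply the covering lemma to these balls, and let $R_{i}$ be the cubes selected. It suffices to bound $\sum|R_{i}|$. For $i\neq j$,
\[
|f(x_{R_{i}})-f(x_{R_{j}})|\geq L^{-1}|y_{R_{i}}-y_{R_{j}}|>\ell(R_{i})+\ell(R_{j}),
\]
so the sets $f(B_{R_{i}})$ are disjoint, and so are the balls $B_{R_{i}}$. By \eqref{e:near} these balls lie within distance $O(r_{Q})$ of $x_{Q}$, whence $\sum r_{R_{i}}^{d}\lec r_{Q}^{d}$. Therefore
\[
\sum_{i}|R_{i}|\leq(\Lambda a(Q))^{-d}\sum_{i}r_{R_{i}}^{d}\lec\Lambda^{-d}|Q|.\qedhere
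\]
\end{proof}

\begin{lemma}
\label{l:length}
If $\cP\subseteq\cT$ is a finite partition of a cube $Q\in\cT$, then
\[
a(Q)|Q|\lec\sum_{R\in\cP}a(R)|R|.
\]
\end{lemma}

\begin{proof}
Take a line parallel to the first coordinate axis that meets $Q$, and let $R_{1},\dots,R_{m}$ be the cubes of $\cP$ that it crosses, in order. Consecutive cubes touch, so \eqref{e:near}, with the larger of the two in the role of $Q$, gives $|x_{R_{i}}-x_{R_{i+1}}|\lec r_{R_{i}}+r_{R_{i+1}}$. Hence the set $S=B_{R_{1}}\cup B_{R_{m}}$ has diameter $\lec\sum_{i}r_{R_{i}}$.

On the other hand, $\diam(R_{1}\cup R_{m})\geq\ell(Q)$, so \eqref{e:dictionary} gives
\[
\diam f(S\cup B_{Q})\lec\ell(Q)\lec\diam f(S).
\]
By Lemma \ref{l:diam}, $r_{Q}\lec\diam S\lec\sum_{i}r_{R_{i}}$. Integrating over all such lines yields
\[
r_{Q}\,\ell(Q)^{d-1}\lec\sum_{R\in\cP}r_{R}\,\ell(R)^{d-1},
\]
which is the claim.
\end{proof}

\subsection{Stopping cubes and the proof of Proposition \ref{p:piece}}

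For $\Lambda>1$ and $Q\in\cT$, let $\Stop(Q)$ consist of the maximal cubes $R\in\cT$ with $R\subseteq Q$ and $a(R)/a(Q)\notin[\Lambda^{-1},\Lambda]$. The next lemma is the only place where $d\geq2$ is used.

\begin{lemma}
\label{l:stop}
There are $\Lambda>1$ and $\theta\in(0,1)$, depending only on $d,\eta,\kappa,L$, such that
\[
\sum_{R\in\Stop(Q)}|R|\leq(1-\theta)|Q|\qquad\text{for all }Q\in\cT.
\]
\end{lemma}

\begin{proof}
It is enough to bound the sum over a finite nonempty family $\cS\subseteq\Stop(Q)$. Starting from $Q$, divide a cube into its children whenever it strictly contains a member of $\cS$. This ends in a finite partition $\cP\supseteq\cS$ of $Q$. A cube $P$ that was divided contains the parent of a member of $\cS$, so it meets $F$. It also has $a(P)\leq\Lambda a(Q)$, by the maximality of the stopping cubes. Thus $\cP\subseteq\cT$, and \eqref{e:parent} gives $a(R)\lec\Lambda a(Q)$ for every $R\in\cP$.

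Split $\cP$ into the cubes of $\cS$ with $a(R)<\Lambda^{-1}a(Q)$, the cubes of $\cS$ with $a(R)>\Lambda a(Q)$, and the rest. By Lemmas \ref{l:length} and \ref{l:area},
\[
|Q|\lec\sum_{R\in\cP}\frac{a(R)}{a(Q)}|R|\lec\Lambda^{-1}|Q|+\Lambda^{1-d}|Q|+\Lambda\Big(|Q|-\sum_{R\in\cS}|R|\Big),
\]
with constants independent of $\Lambda$. Since $d\geq2$, we can fix $\Lambda$ so large that the first two terms on the right are absorbed by the left side. What remains is the claim, with $\theta\sim\Lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:piece}]
Let $\cS_{0}=\{Q_{0}\}$ and $\cS_{n+1}=\bigcup_{Q\in\cS_{n}}\Stop(Q)$. The cubes of $\cS_{n}$ have total measure at most $(1-\theta)^{n}$. Fix $n\lec1$ for which this is at most $|F|/2$, and let $F'$ be the part of $F$ outside these cubes. Then $|F'|\gec1$.

Let $y\in F'$, $x=h(y)$ and $0<r\leq1$. Let $Q$ be the dyadic cube containing $y$ with $\ell(Q)/2<r\leq\ell(Q)$; it belongs to $\cT$. Let $m$ be the largest index such that $Q$ lies in some $P\in\cS_{m}$, so that $m<n$. Then $a(Q)/a(P)\in[\Lambda^{-1},\Lambda]$. By \eqref{e:parent}, $a$ changes by a factor of at most $O(\Lambda)$ from one generation of stopping cubes to the next. As $n$ and $\Lambda$ are bounded, we conclude that $a(Q)\sim a(Q_{0})\sim1$, that is, $r_{Q}\sim r$.

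Moreover, $\diam f(B_{Q}\cup\{x\})\leq\ell(Q)+L|y-y_{Q}|\lec\ell(Q)$, so $|x-x_{Q}|\lec r_{Q}$ by Lemma \ref{l:diam}. Now \eqref{e:slow} gives
\[
\rho(x,r)\sim\rho(B_{Q})\sim1\sim\rho(B).
\]
This shows that $h(F')\subseteq G_{K}(B)$ for some $K\lec1$. Finally, $g\circ f$ maps $h(F')$ onto $F'$, and by \eqref{e:bilip} it is Lipschitz there with constant $\lec1$. Hence $|G_{K}(B)|\geq|h(F')|\gec|F'|\gec1$.
\end{proof}

\section{From bi-Lipschitz parts to big pieces in the image}
\label{s:3>4}

This implication is as brief here as it is in \cite{Azzam}.

\begin{theorem}
\label{t:3>4}
Let $d\geq1$. If statement $(3)$ of Theorem \ref{t:main} holds with constants $c$ and $L$, then $f(\bR^{d})$ has BPBI$(\kappa,L)$ with $\kappa\gec cL^{-d}$.
\end{theorem}

\begin{proof}
Given $\xi=f(x)$ and $s>0$, choose a ball $B$ centered at $x$ with $\diam f(B)=s$, and let $E\subseteq B$ be given by (3). Then $\Gamma=f(E)$ lies in $B(\xi,s)$, and $g=\rho(B)f^{-1}$ is $L$-bi-Lipschitz on $\Gamma$. Consequently,
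\[
\cH^{d}(\Gamma)\gec L^{-d}|g(\Gamma)|\geq cL^{-d}\rho(B)^{d}|B|\sim cL^{-d}s^{d}.\qedhere
\]
\end{proof}

\section{From big pieces to the Carleson condition}
\label{s:4>1}

It remains to prove $(4)\Rightarrow(1)$. Write $d\mu=\omega_{f}(x,r)^{2}\frac{dx\,dr}{r}$.

\begin{theorem}
\label{t:4>1}
If $d\geq2$ and $f(\bR^{d})$ has BPBI$(\kappa,L)$, then $\mu$ is $C$-Carleson with $C=C(d,\eta,\kappa,L)$.
\end{theorem}

\subsection{A reduction}

We deduce the theorem from Proposition \ref{p:piece} and the following lemma.

\begin{lemma}
\label{l:carleson}
Let $d\geq1$ and $c>0$, and suppose that $|G_{K}(B)|\geq c|B|$ for every ball $B$. Then $\mu$ is $C$-Carleson with $C=C(d,\eta,c,K)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:4>1}]
Let $B$ be a ball with center $x$. If $z\notin B$, then \eqref{e:qs} gives $\diam f(B)\leq2\eta(1)|f(x)-f(z)|$. Hence
\[
f(\bR^{d})\cap B(f(x),s)\subseteq f(B)\qquad\text{for }s=\frac{\diam f(B)}{3\eta(1)}.
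\]
So Proposition \ref{p:piece} applies to every ball, with $\kappa(3\eta(1))^{-d}$ in place of $\kappa$, and Lemma \ref{l:carleson} finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:carleson}}

We need the following inequality, which is proved in the appendix.

\begin{lemma}[\cite{Dorronsoro}]
\label{l:dorronsoro}
If $u:\bR^{d}\to\bR^{D}$ is Lipschitz and has compact support, then
\[
\int_{0}^{\infty}\int_{\bR^{d}}\Omega_{u}(x,r)^{2}\,\frac{dx\,dr}{r}\leq\int_{\bR^{d}}\|\nabla u\|^{2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:carleson}]
Implicit constants may now depend on $c$ and $K$. For a dyadic cube $Q$, let $B$ be the concentric ball of radius $\ell(Q)/4$ and put $E_{Q}=G_{K}(B)$. Then $|E_{Q}|\geq c'|Q|$ with $c'=c'(c,d)>0$. Define
\[
\widehat{Q}=Q\times(0,\ell(Q)],\qquad T_{Q}=\{(x,r)\in\widehat{Q}:\dist(x,E_{Q})\leq2\sqrt{d}\,r\}.
\]

{\it Step 1:} We show that $\mu(T_{Q})\lec|Q|$. Normalize so that $\ell(Q)=1$, $\rho(B)=1$, and $f$ vanishes at the center of $Q$. By \eqref{e:bilip}, the map equal to $f$ on $E_{Q}$ and to $0$ outside $Q$ has Lipschitz constant $\lec1$. Let $u$ be a Kirszbraun extension of it, and let $\delta(y)=\dist(y,E_{Q})$. If $y\in3Q$ and $y'$ is a nearest point of $E_{Q}$, then \eqref{e:bilip} gives
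\[
|f(y)-u(y)|\leq|f(y)-f(y')|+|u(y')-u(y)|\lec\delta(y).
\]
For $(x,r)\in T_{Q}$ we have $\rho(x,r)\sim1$, by \eqref{e:slow} and the definition of $G_{K}(B)$. So by Lemma \ref{l:angle},
\[
\omega_{f}(x,r)^{2}\sim\Omega_{f}(x,r)^{2}\lec\Omega_{u}(x,r)^{2}+\frac{1}{r^{2}}\avint_{B(x,r)}\delta(y)^{2}\,dy.
\]
Every $y$ in the last integral satisfies $\delta(y)\leq3\sqrt{d}\,r$. Lemma \ref{l:dorronsoro} and Fubini's theorem therefore give
\[
\mu(T_{Q})\lec\int\|\nabla u\|^{2}+\int_{3Q\setminus E_{Q}}\delta(y)^{2}\int_{\delta(y)/(3\sqrt{d})}^{\infty}\frac{dr}{r^{3}}\,dy\lec1.
\]

{\it Step 2:} Let $\cM(Q)$ be the family of maximal dyadic subcubes of $Q$ that miss $E_{Q}$. They are proper subcubes, of total measure at most $(1-c')|Q|$. Given $(x,r)\in\widehat{Q}$, consider the dyadic cube containing $x$ with side in $[r,2r)$. Either it meets $E_{Q}$, or it lies in a member of $\cM(Q)$. Hence
\[
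\widehat{Q}\subseteq T_{Q}\cup\bigcup_{R\in\cM(Q)}\widehat{R}.
\]
Apply this inclusion to each $R\in\cM(Q)$, and continue. The cubes of the $n$th generation have side at most $2^{-n}\ell(Q)$, so $\widehat{Q}$ is covered by the sets $T_{R}$ from all generations. By Step 1,
\[
\mu(\widehat{Q})\lec\sum_{n\geq0}(1-c')^{n}|Q|\lec|Q|.
\]
Each set $B(x,r)\times(0,r)$ is covered by at most $2^{d}$ boxes $\widehat{Q}$ with $2r<\ell(Q)\leq4r$, and the lemma follows.
\end{proof}

\begin{remark}
Statements (1), (2) and (3) are equivalent for $d=1$ too, because (3) implies the hypothesis of Lemma \ref{l:carleson} in every dimension. Indeed, let $E\subseteq B$ be as in (3) and let $\varepsilon=2^{-d-1}c$. By the covering lemma, the points $x\in E$ with $|E\cap B(x,5r)|\leq\varepsilon|B(x,r)|$ for some $r\leq r_{B}$ form a set of measure at most $\varepsilon|2B|=c|B|/2$. For any other $x\in E$ and any $r\leq r_{B}$, there is $y\in E$ with $\varepsilon^{1/d}r<|x-y|\leq5r$. So $\rho(x,r)\sim_{c,L}\rho(B)$, by \eqref{e:twopoint} and \eqref{e:slow}.

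As Azzam observed, (4) is strictly weaker than (1) when $d=1$. There are quasisymmetric homeomorphisms of $\bR$ with $f'=0$ almost everywhere \cite{BA}, and these satisfy (4) but not (3).
\end{remark}

\section{Appendix}

\subsection{Dorronsoro's inequality}

The argument below is a version of the well-known Fourier proof, which can also be found in the appendix of \cite{Azzam}.

\begin{proof}[Proof of Lemma \ref{l:dorronsoro}]
We use the unitary Fourier transform with kernel $e^{-ix\cdot\xi}$. For $r>0$, define the smooth map $u_{r}$ by $\hat{u}_{r}=\hat{u}\,\mathbf{1}_{\{r|\xi|\leq1\}}$. Test $\Omega_{u}(x,r)$ with the first-order Taylor polynomial of $u_{r}$ at $x$, and apply Plancherel's theorem in $x$:
\begin{align*}
r^{2}\int\Omega_{u}(x,r)^{2}\,dx
&\leq\avint_{B(0,r)}\int|u(x+y)-u_{r}(x)-\nabla u_{r}(x)y|^{2}\,dx\,dy\\
&=\avint_{B(0,r)}\int\big|e^{iy\cdot\xi}-(1+iy\cdot\xi)\mathbf{1}_{\{r|\xi|\leq1\}}\big|^{2}|\hat{u}(\xi)|^{2}\,d\xi\,dy\\
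&\leq\int\min\{1,r^{4}|\xi|^{4}\}\,|\hat{u}(\xi)|^{2}\,d\xi.
\end{align*}
Now integrate against $r^{-3}dr$. Since $\int_{0}^{\infty}\min\{1,r^{4}|\xi|^{4}\}r^{-3}\,dr=|\xi|^{2}$, the right side becomes $\int|\xi|^{2}|\hat{u}(\xi)|^{2}\,d\xi=\int\|\nabla u\|^{2}$.
\end{proof}

\end{document}
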